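\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fhi}{\varphi}
\newcommand{\pet}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{proof}[1][Proof]
  {\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\title{An Elementary Proof of Puig's\\ Nonperturbative Reducibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
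We give a short, self-contained proof that a Schr\"odinger cocycle with one
Diophantine frequency and a small analytic potential is reducible at almost
every energy, under a smallness condition independent of the frequency. It is
enough that the supremum of the potential on a strip of half-width $\rho$ be
less than $\rho^2/8$. We work at complex energies, where Bloch waves always
exist. Hadamard's inequality and Lagrange interpolation give a rough bound for
the Green's function. Convexity and the resolvent identity then show that the
Bloch waves stay bounded as the energy becomes real. No localization theorem,
{\sc kam} iteration, renormalization or Kotani theory is used.
\end{abstract}

\tableofcontents

\section{Introduction. Main results}

Floquet theory turns a periodic linear equation into one with constant
coefficients. For quasi-periodic equations, small divisors may obstruct such a
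reduction. The basic test case is the Schr\"odinger operator on $l^2(\mZ)$
\[
(H_\theta x)_n=x_{n+1}+x_{n-1}+V(\theta+n\alpha)x_n,
\qquad \alpha=2\pi\omega,
\]
with \emph{phase} $\theta\in\mT=\mR/(2\pi\mZ)$, irrational \emph{frequency}
$\omega$ and real analytic \emph{potential} $V:\mT\to\mR$. Its spectrum
$\sigma(V,\omega)$ is the same for all phases. We write
$V\in C^a_\rho(\mT,\mR)$ when $V$ extends holomorphically to
$|\Im\theta|<\rho$ with
\[
|V|_\rho:=\sup_{|\Im\theta|<\rho}|V(\theta)|<\infty .
\]
The frequency is \emph{Diophantine} if $|\sin 2\pi k\omega|>c|k|^{-\tau}$ for
some $c>0$, $\tau>1$ and all integers $k\neq0$. We will only need the following
consequence:
\begin{equation}\label{eq:arith}
\sum_{k\ne0}\frac{e^{-s|k|}}{|1-e^{\ii k\alpha}|}<\infty
\qquad\text{for every } s>0 .
\end{equation}

The solutions of $H_\theta x=ax$ are generated by the \emph{Schr\"odinger
cocycle} $(A_{a,V},\omega)$ at the \emph{energy} $a$, where
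\[
A_{a,V}(\theta)=\begin{pmatrix}a-V(\theta)&-1\\1&0\end{pmatrix}.
\]
The cocycle is \emph{reducible to constant coefficients} if there are a
continuous map $Z:\mR\to SL(2,\mR)$ and a constant \emph{Floquet matrix} $B$
with
\begin{equation}\label{eq:red}
A_{a,V}(\theta)Z(\theta)=Z(\theta+\alpha)B,\qquad
Z(\theta+2\pi)=\pm Z(\theta).
\end{equation}
The minus sign is the usual halving of the frequency.

For small potentials, Dinaburg \& Sinai \cite{DiS} and Moser \& P\"oschel
\cite{MP} obtained reducibility on large sets of energies, and Eliasson
\cite{El} reached almost every energy. These are {\sc kam} theorems, and the
size allowed for $V$ depends on $c$ and $\tau$. Puig \cite[Theorem 1]{Pu}
removed this dependence. His argument rests on the localization theorem of
Bourgain \& Jitomirskaya \cite{BJ} for the dual operator. It also needs the
duality of the density of states, the vanishing of the Lyapunov exponent on the
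spectrum and an inequality of Deift \& Simon \cite{DeS}.

Several other routes are known. Avila \& Krikorian \cite{AK} combine Kotani
theory, renormalization and {\sc kam} under a stronger condition on $\omega$,
which was lifted by Avila, Fayad \& Krikorian \cite{AFK}. Hou \& You \cite{HY}
developed a nonperturbative {\sc kam} scheme for flows, transferred to cocycles
by You \& Zhou \cite{YZ}. One can also prove almost reducibility first and then
apply Eliasson's theorem, see Avila \& Jitomirskaya \cite{AJ}, Avila \cite{Av}
and, for trigonometric polynomials, Han \& Schlag \cite{HS}.

Our aim is to prove Puig's theorem using only linear algebra and classical
function theory. We obtain it in the following form.

\begin{theorem}\label{res:main}
Let $\rho>0$ and let $V\in C^a_\rho(\mT,\mR)$ satisfy
\[
|V|_\rho<\pet_0(\rho):=\rho^2/8 .
\]
Let $\omega$ be Diophantine or, more generally, satisfy (\ref{eq:arith}). Then
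for Lebesgue almost every $a\in\mR$ the cocycle $(A_{a,V},\omega)$ is reducible
to constant coefficients by a real analytic $Z$. For almost every
$a\in\sigma(V,\omega)$, the map $Z$ is $2\pi$-periodic and $B$ is a rotation.
\end{theorem}

\begin{remarks}
\mbox{}
\begin{enumerate}
\item The sign in (\ref{eq:red}) matters only in spectral gaps, where it is a
topological obstruction (compare \cite[Section 2.1]{AJ}). There the statement
in \cite{Pu} must also be read with this convention. Our $Z$ is $2\pi$-periodic
whenever any real conjugation to a constant can be, see Remark \ref{rem:sign}.
In all cases we also get a $2\pi$-periodic conjugation with values in
$SL(2,\mC)$.
\item As in \cite{Pu}, the exceptional energies are not described through the
rotation number. That finer information is contained in \cite{AJ}, and we do
not recover it.
\end{enumerate}
\end{remarks}

The proof also yields the following known spectral consequences.

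\begin{corollary}\label{res:bloch}
Let $V$ and $\omega$ be as in Theorem \ref{res:main}. For almost every
$a\in\sigma(V,\omega)$, the equation $H_\theta x=ax$ has a \emph{Bloch wave}
$x_n=e^{\ii n\fhi}f(\theta+n\alpha)$, with $\fhi\in\mR$ and
$f:\mT\to\mC\setminus\{0\}$ analytic. For every $\theta$, the absolutely
continuous part of the spectral measure of $H_\theta$ at $\delta_0$ has
positive density almost everywhere on $\sigma(V,\omega)$.
\end{corollary}

Let us describe the method. At an energy $z=a+\ii\eta$, $\eta>0$, the diagonal
Green's function is a product $g=f_+f_-$ of two Bloch waves, and we want to let
$\eta\to0$. First we show that $g=O(\eta^{-7})$ for $\theta$ in a fixed complex
strip. Only this step uses the smallness of $V$. It is much easier than
localization because resonances need no analysis: a self-adjoint operator has
resolvent of norm at most $1/\eta$, and we can afford this loss. Next, for
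almost every $a$, the rough bound improves itself. By convexity
$f_\pm=O(\eta^{-1/8})$ in a thinner strip. The derivative $\partial_zg$ is an
explicit quartic expression in $f_\pm$, so it is $O(\eta^{-1/2})$, which is
integrable. Hence $g$ stays bounded, and then so do $f_\pm$.

The closest earlier argument is that of Avila \cite{Av}. He approaches a real
cocycle by uniformly hyperbolic complex ones and controls their invariant
directions in a strip by subharmonicity, and we borrow this point of view. His
a priori bound relies on his global theory and on continuity estimates for the
Lyapunov exponent, and the outcome, almost reducibility, still has to be fed
into a {\sc kam} theorem. Sections \ref{sec:rough} and \ref{sec:uniform}
replace these two steps for small potentials and almost every energy.

Other ingredients have a history too. Bloch waves at complex energies go back to
Johnson \& Moser \cite{JM} and to \cite{MP}. Interpolation of determinants comes
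from Jitomirskaya \cite{Ji} and \cite{BJ}, and the use of their leading
coefficient from Herman \cite{He}. The minors are estimated in \cite{BJ} by an
expansion over paths; we use instead Hadamard's inequality with the weights of
Combes \& Thomas \cite{CT}. Using a single good box as a barrier at complex
energy is familiar from quantum dynamics, see Jitomirskaya \& Liu \cite{JL} and
Shamis \& Sodin \cite{SS}. Fourier analysis of almost invariant subharmonic
functions is a theme of Bourgain \& Goldstein \cite{BG}.

Section \ref{sec:prelim} collects four lemmas which hold for potentials of any
size. Theorem \ref{res:main} is proved in Section \ref{sec:proof} and Corollary
\ref{res:bloch} in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

From now on $\omega$ satisfies (\ref{eq:arith}) and $z=a+\ii\eta$ with
$\eta>0$. Let $S_r=\{\theta\in\mC/(2\pi\mZ):|\Im\theta|<r\}$. For a function
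$f$ on $S_r$ we put
\[
|f|_r=\sup_{S_r}|f|,\qquad
[f]_y=\frac1{2\pi}\int_0^{2\pi}f(x+\ii y)\,dx,\qquad [f]=[f]_0 .
\]
If $f$ is holomorphic, its Fourier coefficients obey
$|\hat f(k)|\le|f|_re^{-r|k|}$. If $f$ is subharmonic, $[f]_y$ is convex in
$y$. Constants $C$ may depend on $V$, $\omega$, $a$ and the widths of the
strips, but never on $\eta$, on phases or on integer indices. The same applies
to terms $o(N)$.

\subsection{Bloch waves at complex energies}

For real $\theta$, let $G_\theta(n,k)$ be the matrix of $(H_\theta-z)^{-1}$. It
is symmetric, holomorphic in $z$ and real analytic in $\theta$, and
$G_{\theta+\alpha}(n,k)=G_\theta(n+1,k+1)$. Put $g_n(\theta)=G_\theta(n,0)$ and
$g=g_0$, so that
\begin{equation}\label{eq:green}
g_{n+1}+g_{n-1}+(V(\theta+n\alpha)-z)g_n=\delta_{n,0}.
\end{equation}
Multiply by $\bar g_n$, sum over $n\in\mZ$ or over $n\ge1$, and take imaginary
parts:
\[
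\Im g=\eta\sum_{n\in\mZ}|g_n|^2>0,\qquad
\Im(g_0\bar g_1)=\eta\sum_{n\ge1}|g_n|^2>0 .
\]
(The last sum is not zero, since $g_1=g_2=0$ would force $g_0=0$.) Thus
$m=g_1/g_0$ satisfies $\Im m<0$, and with the principal logarithm
\[
\lambda=\lambda(z)=\exp\,[\log m]
\]
is holomorphic in $\Im z>0$. Two solutions which are square summable at
$+\infty$ have zero Wronskian. Hence $(g_{n+1}(\theta))_{n\ge0}$ is a nonzero
multiple of $(g_n(\theta+\alpha))_{n\ge0}$, and
\begin{equation}\label{eq:ratio}
g_{n+1}(\theta)/g_n(\theta)=m(\theta+n\alpha),\qquad n\ge0 .
\end{equation}

\begin{lemma}\label{res:factor}
Assume that $V$, $g_0$ and $g_1$ extend holomorphically to $S_{2r}$. Then
$|\lambda|<1$ and there are holomorphic functions $f_\pm$ on $S_r$ such that
\begin{equation}\label{eq:factor}
G_\theta(n,k)=\lambda^{n-k}f_+(\theta+n\alpha)f_-(\theta+k\alpha),
\qquad n\ge k,\quad\theta\in\mT .
\end{equation}
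On $\mT$ they have no zeros and winding number zero, and $[\log|f_+|]=0$. The
vectors $F_\pm(\theta)=(f_\pm(\theta),\lambda^{\mp1}f_\pm(\theta-\alpha))^T$
satisfy, on $S_r$,
\begin{equation}\label{eq:floquet}
A_{z,V}(\theta)F_\pm(\theta)=\lambda^{\pm1}F_\pm(\theta+\alpha),
\qquad\det(F_+,F_-)=1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $m$ is meromorphic, with finitely many poles in $S_r$ and none on
$\mT$. Let $p$ be a trigonometric polynomial whose zeros are exactly these
poles, with multiplicity. Multiplying it by a constant and by a power of
$e^{\ii\theta}$, we arrange that $[\log|p|]=0$ and that $p$ has winding number
zero on $\mT$. By (\ref{eq:ratio}), equation (\ref{eq:green}) at $n=1$ reads
\[
m(\theta+\alpha)+1/m(\theta)=z-V(\theta+\alpha).
\]
So the zeros of $m$ are the poles of $m(\cdot+\alpha)$, with multiplicity.
Therefore $\mu=mp/p(\cdot+\alpha)$ has neither zeros nor poles in $S_r$. Since
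$m$ and $p$ have periodic logarithms on $\mT$, we have $\mu=\lambda e^\psi$
with $\psi$ holomorphic on $S_r$ and $[\psi]=0$. By (\ref{eq:arith}) the series
\[
b(\theta)=\sum_{k\ne0}\frac{\hat\psi(k)}{e^{\ii k\alpha}-1}\,e^{\ii k\theta}
\]
converges locally uniformly in $S_r$, and $b(\cdot+\alpha)-b=\psi$. Put
\[
f_+=pe^b,\qquad f_-=g/f_+ .
\]
A pole of $m=g_1/g$ is a zero of $g$ of at least the same order, so $f_-$ is
holomorphic. The claims about $f_\pm$ on $\mT$ follow from the choice of $p$
and from $\Im g>0$.

By construction $m=\lambda f_+(\cdot+\alpha)/f_+$. Thus (\ref{eq:ratio}) gives
(\ref{eq:factor}) for $k=0$, and a shift of $\theta$ gives it for all $k$. As
$g_n\to0$, we get $|\lambda|<1$. Finally insert (\ref{eq:factor}) into
(\ref{eq:green}), using the symmetry of $G_\theta$ for negative indices. The
equations at $n=\pm1$ give the first identity in (\ref{eq:floquet}), and the
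one at $n=0$ then gives the second. Both extend from $\mT$ to $S_r$ by
analyticity.
\end{proof}

For each $z$ the hypothesis holds with some $r>0$. In particular
$|\lambda(z)|<1$ in the whole upper half-plane.

\subsection{A full measure set of energies}

We discard energies only once, by means of Fatou's theorem: \emph{a positive
harmonic function $h$ on the upper half-plane has a finite limit
$\lim_{\eta\to0}h(a+\ii\eta)$ for almost every $a\in\mR$}. For this theorem,
and for the classical square root device used below, see \cite{Du}.

\begin{lemma}\label{res:fatou}
There is a set $\cE\subset\mR$ of full measure such that, for $a\in\cE$,
$0<\eta\le1$ and $k\in\mZ$,
\begin{equation}\label{eq:fatou}
\big[\,\big|\log|g|\big|\,\big]\le C,\qquad
|1-\lambda^2e^{\ii k\alpha}|^{-1}\le C(1+k^2)^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\Re w>0$, then $\Re\sqrt w\ge\sqrt{|w|/2}$. This applies to $-\ii g$, to
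$\ii/g$ and to $(1-\lambda^2e^{\ii k\alpha})^{-1}$. Hence all the terms of
\[
h(z)=\big[\Re\sqrt{-\ii g}\,\big]+\big[\Re\sqrt{\ii/g}\,\big]
+\sum_{k\in\mZ}\frac{\Re\,(1-\lambda^2e^{\ii k\alpha})^{-1/2}}{1+k^2}
\]
are positive and harmonic in $z$. The series converges locally uniformly since
$|\lambda|<1$. By Fatou's theorem $h$ is bounded on $a+\ii(0,1]$ for almost
every $a$. Each term is at most $h$, and $|\log x|\le2(x^{1/2}+x^{-1/2})$ for
$x>0$, so (\ref{eq:fatou}) follows.
\end{proof}

\subsection{Aubry duality for the resolvent}

Write $V_k=\hat V(k)$. The \emph{dual operators} (see \cite{BJ,Pu})
\[
(L_\fhi u)_n=\sum_{k\in\mZ}V_{n-k}u_k+2\cos(\fhi+n\alpha)u_n,
\qquad\fhi\in\mT,
\]
are bounded and self-adjoint on $l^2(\mZ)$. Decay of their resolvents means
analyticity of the Green's function in the phase.

\begin{lemma}\label{res:duality}
Let $u(\fhi)=(L_\fhi-z)^{-1}\delta_0$. Assume that
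$|u_k(\fhi)|\le Ke^{-\kappa|k|}$ for some $K,\kappa>0$ and all $k$ and $\fhi$.
Then each $g_n$ extends holomorphically to $S_\kappa$, and
$|g_n|_{\kappa/2}\le CK$.
\end{lemma}

\begin{proof}
The function $U_\fhi(\theta)=\sum_ku_k(\fhi)e^{\ii k\theta}$ satisfies, on
$\mT$,
\[
e^{\ii\fhi}U_\fhi(\theta+\alpha)+e^{-\ii\fhi}U_\fhi(\theta-\alpha)
+(V(\theta)-z)U_\fhi(\theta)=1 .
\]
Replace $\theta$ by $\theta+n\alpha$, multiply by $e^{\ii n\fhi}$ and average
over $\fhi$. This shows that
\[
x_n(\theta)=\sum_{k\in\mZ}e^{\ii k(\theta+n\alpha)}\,
\frac1{2\pi}\int_0^{2\pi}e^{\ii n\fhi}u_k(\fhi)\,d\fhi
\]
solves (\ref{eq:green}). By Bessel's inequality the $k$th term, as a sequence
in $n$, has $l^2$ norm at most $Ke^{-(\kappa-|\Im\theta|)|k|}$. So
$x(\theta)\in l^2(\mZ)$, whence $x_n=g_n$ on $\mT$, and the series provides the
extension and the bound.
\end{proof}

\subsection{Polynomials along an orbit}

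\begin{lemma}\label{res:lagrange}
Let $q=e^{\ii\alpha}$. Uniformly over monic polynomials $Q$ of degree $d$ and
over $|\zeta|=1$,
\[
\max_{0\le j\le d}|Q(\zeta q^j)|\ge e^{-o(d)} .
\]
\end{lemma}

\begin{proof}
We use a power series studied by Hardy \& Littlewood \cite{HL}. By
(\ref{eq:arith}),
\[
E(w)=\exp\sum_{k\ge1}\frac{w^k}{k(1-q^k)}=\sum_{n\ge0}E_nw^n
\]
is holomorphic in the unit disc, so $|E_n|\le C_\delta e^{\delta n}$ for every
$\delta>0$. It satisfies $E(qw)=(1-w)E(w)$, which gives
$E_n=\prod_{k=1}^n(1-q^k)^{-1}$. Comparing leading coefficients in Lagrange's
interpolation formula,
\[
1=\sum_{j=0}^d\frac{Q(\zeta q^j)}{\prod_{l\ne j}(\zeta q^j-\zeta q^l)} .
\]
The $j$th term has modulus
$|E_jE_{d-j}Q(\zeta q^j)|\le C_\delta^2e^{\delta d}|Q(\zeta q^j)|$, and
$\delta$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{res:main}}\label{sec:proof}

The theorem will follow by compactness from two estimates.

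\begin{proposition}\label{res:rough}
Let $|V|_\rho<\rho^2/8$ and $a\in\mR$. There is $r\in(0,\rho/2]$ such that, for
all small $\eta$, the functions $g_n$ extend holomorphically to $S_{2r}$ and
\[
|g|_r\le C\eta^{-7}.
\]
\end{proposition}

\begin{proposition}\label{res:uniform}
Assume that $a\in\cE$ satisfies the conclusion of Proposition \ref{res:rough}.
Then there is $r'>0$ such that $|f_+|_{r'}$, $|f_-|_{r'}$ and $\log|\lambda|$
stay bounded as $\eta\to0$.
\end{proposition}

\subsection{A rough bound for the Green's function}\label{sec:rough}

Here we prove Proposition \ref{res:rough}. Let $\pet=|V|_\rho$. Since
$\|H_\theta\|\le2+\pet$ for all $\theta\in S_\rho$, the Neumann series settles
the case $|a|>2+\pet$. Otherwise choose $t\in\mR$ and $\gamma>0$ with
\[
|a-2\cos t|\le\pet,\qquad 2\pet<\gamma^2<\rho^2/4,
\]
and let $\eta\le\gamma^2-2\pet$. Fix $\fhi\in\mT$, write $L=L_\fhi$, and let
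$L_I$ be the restriction of the matrix $L$ to an interval $I\subset\mZ$.

\begin{lemma}\label{res:box}
Among any $4N+3$ consecutive integers there is an $n_0$ such that, for
$I=[n_0-N,n_0+N]$ and all $j,k\in I$,
\[
|(L_I-z)^{-1}(j,k)|\le e^{2\gamma N+o(N)}e^{-\rho|j-k|}.
\]
\end{lemma}

\begin{proof}
We apply Cramer's rule. Let $P(\fhi)=\det(L_{[-N,N]}-z)$. Then
$e^{\ii(2N+1)\fhi}P(\fhi)$ is a monic polynomial of degree $4N+2$ in
$e^{\ii\fhi}$, and $\det(L_I-z)=P(\fhi+n_0\alpha)$. By Lemma
\ref{res:lagrange} we can choose $n_0$ so that
\[
|\det(L_I-z)|\ge e^{-o(N)} .
\]

For $|y|<\rho$, conjugate $L_I-z$ by the diagonal matrix $(e^{yn})_{n\in I}$.
This keeps the determinant, replaces $V_k$ by $V_ke^{yk}$, and multiplies the
entry $(j,k)$ of the inverse by $e^{y(j-k)}$. By Parseval's identity
$\sum_k|V_ke^{yk}|^2\le\pet^2$. So the $n$th row of the conjugated matrix has
Euclidean norm at most
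\[
|2\cos(\fhi+n\alpha)-z|+\pet\le w(\fhi+n\alpha),\qquad
w(x):=|2\cos x-2\cos t|+\gamma^2 .
\]
By Hadamard's inequality each of its cofactors is bounded by
\[
\gamma^{-2}\prod_{n\in I}w(\fhi+n\alpha)=e^{2N[\log w]+o(N)},
\]
since averages of a continuous function along an irrational rotation converge
uniformly. Letting $y\to\pm\rho$, we see that it only remains to check
$[\log w]\le\gamma$. We have
\begin{gather*}
|2\cos x-2\cos t|=|1-e^{\ii(x+t)}|\,|1-e^{\ii(x-t)}|,\\
|1-e^{\ii x}|^2+\gamma^2\le2\cosh\gamma-2\cos x
=e^\gamma|1-e^{-\gamma+\ii x}|^2 .
\end{gather*}
The Cauchy--Schwarz inequality in $\mR^2$ therefore gives
\[
w(x)\le e^\gamma\,|1-e^{-\gamma+\ii(x+t)}|\,|1-e^{-\gamma+\ii(x-t)}|,
\]
and the logarithms of the last two factors have mean zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res:rough}]
Let $\eta$ be small and put
\[
u=(L-z)^{-1}\delta_0,\qquad \kappa=\frac{\rho-2\gamma}{7},\qquad
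N=\Big\lceil\frac1\kappa\log\frac1\eta\Big\rceil .
\]
Fix $n\in\mZ$, and let $l=n_1$ maximize $e^{-\kappa|l-n|}|u_l|$. Then
$u_{n_1}\ne0$ and
\begin{equation}\label{eq:slow}
|u_l|\le e^{\kappa|l-n_1|}|u_{n_1}|,\qquad l\in\mZ .
\end{equation}
We claim that $|n_1|\le6N$.

Suppose that $n_1>6N$. Take $n_0\in[n_1-4N-2,n_1]$ and $I$ as in Lemma
\ref{res:box}. Then $I\subset[1,\infty)$, so for $j\in I$
\[
u_j=-\sum_{k\in I}\sum_{l\notin I}(L_I-z)^{-1}(j,k)\,V_{k-l}\,u_l .
\]
Insert this into the terms $j\in I$ of the sum $T$ below. Lemma \ref{res:box},
the bound $|V_k|\le\pet e^{-\rho|k|}$ and the triangle inequality give
\[
T:=\sum_{j\in\mZ}e^{-\rho|j-n_0|}|u_j|
\le e^{2\gamma N+o(N)}\sum_{|l-n_0|>N}e^{-\rho|l-n_0|}|u_l| .
\]
By (\ref{eq:slow}), $|u_l|\le e^{\kappa(4N+2)}e^{\kappa|l-n_0|}|u_{n_1}|$, and
hence
\[
T\le e^{(2\gamma+5\kappa-\rho)N+o(N)}|u_{n_1}|
=e^{-2\kappa N+o(N)}|u_{n_1}| .
\]
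Now cut $u$ at $n_0$. If $\chi$ is the indicator function of $[n_0,\infty)$,
then $\chi\delta_0=0$, so
\[
\big((L-z)\chi u\big)_k=\sum_{j\in\mZ}V_{k-j}(\chi_j-\chi_k)u_j .
\]
Only pairs with $|k-j|\ge|j-n_0|$ contribute, so this sequence has $l^1$ norm
at most $CT$. As $L$ is self-adjoint,
\[
\eta|u_{n_1}|\le\eta\|\chi u\|\le\|(L-z)\chi u\|
\le e^{-2\kappa N+o(N)}|u_{n_1}| .
\]
For small $\eta$ this contradicts $\eta\ge e^{-\kappa N}$. The case $n_1<-6N$
is excluded in the same way, with $n_0\in[n_1,n_1+4N+2]$ and the half-line
$(-\infty,n_0]$.

The claim, the choice of $n_1$ and $\|u\|\le1/\eta$ yield
\[
|u_n|\le e^{-\kappa|n_1-n|}|u_{n_1}|
\le\eta^{-1}e^{6\kappa N}e^{-\kappa|n|}\le C\eta^{-7}e^{-\kappa|n|}.
\]
Neither $C$ nor the required smallness of $\eta$ depends on $n$ or $\fhi$.
Lemma \ref{res:duality} now gives the proposition with $r=\kappa/2$.
\end{proof}

\subsection{From the rough bound to a uniform one}\label{sec:uniform}

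Let $a$ be as in Proposition \ref{res:uniform}, let $\eta$ be small, and take
$f_\pm$ and $F_\pm$ from Lemma \ref{res:factor}. We first show that averages of
the product $g=f_+f_-$ control each factor pointwise.

\begin{lemma}\label{res:harnack}
One has $\big|\log|\lambda|\big|\le C$ and, for each $0<s<r/2$,
\[
\log|f_\pm|_s\le C+2\max_{|y|=2s}\,[\log(1+|g|)]_y .
\]
\end{lemma}

\begin{proof}
Let $v_\pm=\log\|F_\pm\|$, with the maximum norm on $\mC^2$. By
(\ref{eq:floquet}) the vectors $F_\pm$ never vanish, so $v_\pm$ are continuous
and subharmonic in $S_r$. Since $A_{z,V}$ and its inverse are bounded there,
\[
\big|v_\pm(\theta+\alpha)-v_\pm(\theta)\pm\log|\lambda|\big|\le C .
\]
Take Fourier coefficients along a horizontal line. The mean gives
$\big|\log|\lambda|\big|\le C$. For $k\ne0$ we find that the $k$th coefficient
of $v_\pm$ is bounded by $C/|1-e^{\ii k\alpha}|$.

In $S_{2s}$, the function $v_\pm$ lies below the harmonic function with the
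same boundary values. On the line $\Im\theta=y$, the mean of the latter is a
convex combination of the two boundary means. Its $k$th coefficient, $k\neq0$,
combines the two boundary coefficients with the weights
\[
\frac{\sinh k(2s+y)}{\sinh4ks}\qquad\text{and}\qquad
\frac{\sinh k(2s-y)}{\sinh4ks},
\]
which are at most $e^{-s|k|}$ when $|y|\le s$. Summing over $k$ with
(\ref{eq:arith}), we obtain
\begin{equation}\label{eq:supmean}
\log|f_\pm|_s\le\sup_{S_s}v_\pm\le C+\max_{|y|=2s}\,[v_\pm]_y .
\end{equation}

To bound these means, look at the four products of an entry of $F_+(\theta)$
with an entry of $F_-(\theta)$. Two of them are $g(\theta)$ and
$g(\theta-\alpha)$. The other two differ by $1$ and have product
$g(\theta)g(\theta-\alpha)$. Hence all four are bounded by
$(1+|g(\theta)|)(1+|g(\theta-\alpha)|)$, and
\[
[v_+]_y+[v_-]_y\le2[\log(1+|g|)]_y .
\]
On the other hand, the convex function $y\mapsto[\log|f_\pm|]_y$ is constant
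near $y=0$, because $f_\pm$ has a periodic holomorphic logarithm near $\mT$. So
it is minimal there, and
\[
[v_\pm]_y\ge[\log|f_\pm|]_y\ge[\log|f_\pm|]\ge-C .
\]
The last step uses $[\log|f_+|]=0$, $[\log|f_-|]=[\log|g|]$ and
(\ref{eq:fatou}). Thus $[v_\pm]_y\le C+2[\log(1+|g|)]_y$, and
(\ref{eq:supmean}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res:uniform}]
The function $\log(1+|g|)$ is subharmonic, so its means are convex in $y$. They
are at most $C$ for $y=0$, by (\ref{eq:fatou}), and at most $C+7\log(1/\eta)$
for $|y|<r$. Therefore
\[
[\log(1+|g|)]_y\le C+\frac{7|y|}{r}\log\frac1\eta .
\]
Fix $s>0$ with $28s/r\le1/8$. Lemma \ref{res:harnack} gives
\begin{equation}\label{eq:eighth}
|f_\pm|_s\le C\eta^{-1/8}.
\end{equation}

For real $\theta$, the identity $\partial_z(H_\theta-z)^{-1}=(H_\theta-z)^{-2}$
and (\ref{eq:factor}) show that
\[
\partial_zg=\sum_{n\in\mZ}g_n^2=f_-^2R_++f_+^2R_--f_+^2f_-^2,
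\]
where
\[
R_\pm(\theta)=\sum_{n\ge0}\lambda^{2n}f_\pm(\theta\pm n\alpha)^2
=\sum_{k\in\mZ}\frac{\widehat{f_\pm^2}(k)}
{1-\lambda^2e^{\pm\ii k\alpha}}\,e^{\ii k\theta}.
\]
By (\ref{eq:fatou}) and (\ref{eq:eighth}) the $k$th coefficient of $R_\pm$ is
bounded by $C\eta^{-1/4}(1+k^2)^2e^{-s|k|}$. So $\partial_zg$ extends
holomorphically to $S_{s/2}$, with
\begin{equation}\label{eq:derivative}
|\partial_zg|_{s/2}\le C\eta^{-1/2}.
\end{equation}
In particular $|\partial_z\hat g(k)|\le C\eta^{-1/2}e^{-s|k|/2}$. Integrating
in $\eta$ from a fixed small value, we get $|\hat g(k)|\le Ce^{-s|k|/2}$ for
all small $\eta$, and hence $|g|_{s/3}\le C$. Lemma \ref{res:harnack}, now with
$s/8$ in place of $s$, gives $|f_\pm|_{s/8}\le C$ and the bound on
$\log|\lambda|$.
\end{proof}

\subsection{From Bloch waves to a real conjugation}\label{sec:real}

Let $a\in\cE$. By the two propositions and Montel's theorem, $\lambda$ and
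$f_\pm$ converge along some sequence $\eta_j\to0$, the latter locally uniformly
in $S_{r'}$. We keep the same letters for the limits. Then
$0<|\lambda|\le1$ and (\ref{eq:floquet}) holds with $z=a$. Thus $(F_+,F_-)$ is
an analytic, $2\pi$-periodic conjugation to
$\operatorname{diag}(\lambda,\lambda^{-1})$ with values in $SL(2,\mC)$.
Moreover, by (\ref{eq:fatou}),
\begin{equation}\label{eq:nonres}
\lambda^2\ne e^{\ii k\alpha},\qquad k\in\mZ .
\end{equation}

It remains to make the conjugation real, which is a standard step (compare
\cite[Section 3.1]{Pu}). On $\mT$, write $\overline{F_+}=c_+F_++c_-F_-$. As
$A_{a,V}$ is real, (\ref{eq:floquet}) implies
\begin{equation}\label{eq:coeff}
c_+(\theta+\alpha)=(\lambda/\bar\lambda)\,c_+(\theta),\qquad
c_-(\theta+\alpha)=|\lambda|^{-2}c_-(\theta).
\end{equation}

Suppose that $|\lambda|=1$. Comparing Fourier coefficients in (\ref{eq:coeff})
and using (\ref{eq:nonres}), we find that $c_+=0$ and that $c_-$ is a constant,
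necessarily nonzero. Since
\[
c_-=\det(F_+,\overline{F_+})=-2\ii\det(\Re F_+,\Im F_+),
\]
the real matrix $(\Re F_+,\Im F_+)$ has constant nonzero determinant. It
conjugates the cocycle to a rotation. Rescaling it, and changing the sign of
one column if needed, we obtain a real analytic $Z:\mT\to SL(2,\mR)$ which does
the same.

Suppose that $|\lambda|<1$. By (\ref{eq:factor}) the operators
$(H_\theta-a-\ii\eta_j)^{-1}$ are uniformly bounded, so
$a\notin\sigma(V,\omega)$. Now (\ref{eq:coeff}) forces $c_-=0$, hence
$|c_+|=1$, and it allows $c_+$ only one nonzero Fourier coefficient. So
$c_+=\xi^2$, where $\xi(\theta)=e^{\ii(k\theta+\beta)/2}$ for some $k\in\mZ$
and $\beta\in\mR$. The vector $\xi F_+$ is then real. With
$\nu=\lambda e^{-\ii k\alpha/2}$ we have
\[
A_{a,V}\,\xi^{\pm1}F_\pm=\nu^{\pm1}\,(\xi^{\pm1}F_\pm)(\cdot+\alpha),
\]
so $\nu$ is real too. Therefore
\[
Z=\big(\xi F_+,\ \Re(\xi^{-1}F_-)\big)
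\]
is real analytic, has determinant one and satisfies (\ref{eq:red}) with
$B=\operatorname{diag}(\nu,\nu^{-1})$ and the sign $(-1)^k$.

Since $\cE$ has full measure, Theorem \ref{res:main} is proved.\hfill$\Box$

\begin{remark}\label{rem:sign}
If $k$ is odd in the second case, there is no continuous $2\pi$-periodic real
conjugation to a constant. Its Floquet matrix would be hyperbolic, and the
image of the contracting eigenvector would be $2\pi$-periodic and of the form
$h\,\xi F_+$, with $h$ real, continuous and nowhere zero. But then
$h(\theta+2\pi)=-h(\theta)$, which is impossible.
\end{remark}

\section{Applications}\label{sec:applications}

We end with the proof of Corollary \ref{res:bloch}. If
$a\in\cE\cap\sigma(V,\omega)$, we are in the first case of Section
\ref{sec:real}. So $\lambda=e^{\ii\fhi}$, and
$x_n=e^{\ii n\fhi}f_+(\theta+n\alpha)$ is a Bloch wave. The function $f_+$ has
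no zeros on $\mT$, because $F_+$ and $\overline{F_+}$ are everywhere
independent. By (\ref{eq:derivative}), $g$ converges uniformly on $\mT$ as
$\eta\to0$. Its limit is
\[
f_+f_-=|f_+|^2/c_-,
\]
which is purely imaginary and nonzero for every $\theta$. The density of the
absolutely continuous part of the spectral measure of $H_\theta$ at $\delta_0$
equals $\pi^{-1}\lim_{\eta\to0}\Im g(\theta)$ for almost every $a$. It is
therefore positive almost everywhere on the spectrum.\hfill$\Box$

\end{document}
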